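\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm,fullpage,booktabs,hyperref}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\allowdisplaybreaks

\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OPTLP}{\mathrm{OPT}_{\mathrm{LP}}}
\newcommand{\dw}{d_{\mathrm{w}}}
\newcommand{\uw}{\underline{w}}
\newcommand{\sd}{\mathbin{\triangle}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Short Proofs of Lipschitz Continuity for Covering Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algorithm is Lipschitz continuous if its output moves, in expectation, by at most a bounded multiple of the change in its input weights.
Kumabe and Yoshida (SODA'25) found such algorithms for vertex cover, set cover, and feedback vertex set.
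For the last problem they obtain an $O(\log n)$-approximation with Lipschitz constant $O(\sqrt n\log^{3/2}n)$ by combining an entropy-regularized linear program, whose parameters are random, with a sparsification theorem for cycles.

We derive this theorem from two elementary facts.
Raising the variables of the linear program to a power slightly above one, together with a quadratic penalty, yields a deterministic and stable fractional solution.
To hit all cycles, it then suffices to hit $n^2$ paths.
We also give short proofs of their five other upper bounds, with equal or smaller Lipschitz constants.
\end{abstract}

\tableofcontents

\section{Introduction}

The weights in an optimization problem are often estimates that are revised over time.
An algorithm is hard to rely on if a slight revision makes it return an unrelated solution.
Kumabe and Yoshida~\cite{KY23} proposed Lipschitz continuity as a measure of this kind of stability, and in~\cite{KY25} they established it for several covering problems.
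The central result of~\cite{KY25} concerns the minimum feedback vertex set problem.
Our main purpose is to give a short and self-contained proof of that result.

\subsection{Lipschitz Continuity}

Consider an algorithm that receives a fixed combinatorial structure on a ground set $V$, together with weights $w\in\R_{\ge0}^V$, and returns a subset of $V$.
Two outputs $S$ and $S'$, obtained for weights $w$ and $w'$, are compared by
\[
  \dw((S,w),(S',w')):=\Bigl\|\sum_{v\in S}w_v\bm 1_v-\sum_{v\in S'}w'_v\bm 1_v\Bigr\|_1,
\]
where $\bm 1_v$ is the unit vector of $v$.

\begin{definition}[\cite{KY23}]
Write $\mathcal A_\pi(w)$ for the output of a randomized algorithm $\mathcal A$ whose random choices are $\pi$.
The algorithm has \emph{Lipschitz constant $L$ under shared randomness} if, for all $w,w'\in\R_{\ge0}^V$,
\[
  \E_\pi\bigl[\dw((\mathcal A_\pi(w),w),(\mathcal A_\pi(w'),w'))\bigr]\le L\|w-w'\|_1 .
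\]
\end{definition}

Every Lipschitz constant in this paper is meant in this sense.
Using the same $\pi$ twice is a coupling, so our bounds also hold for the weaker definition in~\cite{KY23,KY25}, which uses the earth mover's distance between output distributions.

\subsection{Our Results}

A \emph{feedback vertex set} of an undirected graph is a vertex set that meets every cycle.
Our main result, Theorem~\ref{thm:fvs}, is a new proof that a feedback vertex set of minimum weight can be $O(\log n)$-approximated in polynomial time with Lipschitz constant $O(\sqrt n\log^{3/2}n)$.
This is the bound in Table~1 of~\cite{KY25}, and it implies the bound $O(\sqrt n\log^2n)$ stated in their Theorem~7.1.
The whole argument consists of Lemmas~\ref{lem:frac}, \ref{lem:round}, and~\ref{lem:paths}.
It cites nothing except the polynomial-time solvability of convex programs.

Table~\ref{tab:results} shows that we recover all the other upper bounds of~\cite{KY25} as well.
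For vertex cover the Lipschitz constant drops from $4$ to $2$.
Our $(H_s+\epsilon)$-approximation for set cover runs in polynomial time for every $s$, whereas theirs does so for $s=O(\log n)$.

\begin{table}[t]
\centering\footnotesize
\caption{Lipschitz constants under shared randomness. A set cover instance has $n$ elements and $m$ sets, each set has at most $s$ elements, and each element lies in at most $f$ sets. We write $k=\min\{n,m\}$ and $H_s=1+1/2+\dots+1/s$, and take $\epsilon\in(0,1]$. In the feedback vertex set (FVS) row, $n$ is the number of vertices.}
\label{tab:results}
\smallskip
\begin{tabular}{lllll}
\toprule
Problem & Ratio & In~\cite{KY25} & Here & Section\\
\midrule
Vertex cover & $2$ & $4$ & $2$ & \ref{sec:vc}\\
Set cover & $O(\log n)$ & $O(\sqrt{k\log m}\log n)$ & $O(\sqrt{k\log f}\log n)$ & \ref{sec:lp}\\
Set cover & $f+\epsilon$ & $O(\epsilon^{-1}f^3\sqrt{k\log m}\log n)$ & $O(\epsilon^{-1}f^2\sqrt{k\log f})$ & \ref{sec:lp}\\
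FVS & $O(\log n)$ & $O(\sqrt n\log^{3/2}n)$ & $O(\sqrt n\log^{3/2}n)$ & \ref{sec:fvs}\\
Set cover & $s+\epsilon$ & $O(\epsilon^{-1}s^2)$ & $O(\epsilon^{-1}s^2)$ & \ref{sec:comb}\\
Set cover & $H_s+\epsilon$ & $\exp O(\epsilon^{-2}(s+\log f)s^2\log^3s)$ & $\exp O(\epsilon^{-2}\log(sf)\,s^2\log^3s)$ & \ref{sec:comb}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Proof Overview}

\paragraph{Vertex Cover}
We run the primal-dual algorithm on one edge at a time.
A single step cannot increase the $\ell_1$ distance between two vectors of residual weights, so no continuous-time analysis is needed.

\paragraph{LP-based Algorithms for Set Cover}
The linear program in~\cite{KY25} has a quadratic regularizer and an entropy regularizer.
These involve three parameters, which are drawn at random so that two runs can be made to agree on them.
We keep the quadratic term, drop the entropy, and replace the cost $\sum_vw_vx_v$ by $\sum_vw_vx_v^p$ with $p$ slightly above one.
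We then round the vector $(x_v^p)_v$ rather than $x$.
This vector is almost feasible by Jensen's inequality, and its cost is the quantity that we minimized.
Its stability follows from the first-order optimality conditions and the Cauchy--Schwarz inequality.
The same computation absorbs the change in the coefficient of the quadratic term, so that coefficient need not be random.

\paragraph{Feedback Vertex Set}
Suppose every cycle has fractional weight at least $1$.
Then two vertices are joined by at most one path of weight below $1/2$.
Moreover, every cycle contains either a heavy vertex or a path of weight in $[1/4,1/2)$.
Independent rounding can therefore be analyzed by a union bound over $n^2$ paths.
This replaces the cycle counting lemma and the sparsification theorem of~\cite{KY25}.
We also avoid scaling the solution to integers, and hence do not need the stronger linear program that they use to control the resulting error.

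\paragraph{Naive and Greedy-based Algorithms for Set Cover}
We round the weights up to a randomly shifted geometric grid and run a classical algorithm unchanged.
For the greedy algorithm, we leave occasional gaps in the grid, which stop a perturbation from spreading to much heavier sets.

\paragraph{Shared Randomness}
The random variables that we draw have distributions that do not depend on $w$.
Thus we need neither couplings nor stable sampling procedures.

\subsection{Related Work}

The closest work is~\cite{KY25}, and we know of no other proof of its results.
Several of its ideas remain in ours.
For the LP-based algorithms, these are the quadratic regularizer and its scale, the bound on $\|x\|_1$, the use of a second source of convexity for the weighted distance, and independent sampling.
For vertex cover, they are the selection rule and the comparison of residual weights.
For Section~\ref{sec:comb}, they are geometric rounding, the separation of weight scales, and the use of~\cite{CHK16}.
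We do not reprove their sparsification theorem, which we bypass, or their lower bound for exact algorithms.

Liu, Velegkas, Yoshida, and Zhou~\cite{LVYZ24} analyze weight-dependent regularizers for cut and packing problems, under an unweighted output distance, by following the iterates of the proximal gradient method.
Using a power close to one in place of entropy is familiar from mirror descent~\cite{BMN01}.
The uniqueness of short paths in a graph of large girth is classical, and it underlies the cycle counting bounds of Subramanian~\cite{Sub95} and of Fenner, Gurjar, and Thierauf~\cite{FGT16}.
Our observation is that the rounding can be analyzed on these paths directly, without counting cycles.
In other directions, Gima, Kumabe, and Yoshida~\cite{GKY25} give Lipschitz continuous algorithms on graphs of bounded treewidth, and Fleming, Hopkins, and Yoshida~\cite{FHY26} prove lower bounds for set cover under the related notion of sensitivity.

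\subsection{Preliminaries}

Approximation ratios refer to expected weight, and $\OPT$ is the minimum weight of a feasible solution.
For $z\in\R^V$ and $X\subseteq V$, let $z(X)=\sum_{v\in X}z_v$.
When we compare runs on $w$ and $w'$, primes mark the quantities of the second run, and $\uw_v:=\min\{w_v,w'_v\}$.
Since $\max\{w_v,w'_v\}=|w_v-w'_v|+\uw_v$, we have
\begin{equation}\label{eq:basic}
  \dw((S,w),(S',w'))\le\|w-w'\|_1+\uw(S\sd S').
\end{equation}

As in~\cite{KY25}, algorithms may sample uniform real numbers, and we first describe them as though convex programs could be solved exactly.
Theorems~\ref{thm:sc} and~\ref{thm:fvs} then hold with $c=0$.
Appendix~\ref{app:precision} shows that finite precision suffices at the price of the additive term $c$, which is also present in the theorems of~\cite{KY25}.

\subsection{Organization}

Section~\ref{sec:vc} treats vertex cover.
Section~\ref{sec:lp} develops the LP-based algorithm and applies it to set cover, and Section~\ref{sec:fvs} applies it to feedback vertex set.
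Section~\ref{sec:comb} treats set cover with small sets.
The proof of the main theorem occupies Sections~\ref{sec:relax}, \ref{sec:round}, and~\ref{sec:fvs}, and can be read on its own.

\section{Vertex Cover}\label{sec:vc}

We begin with the simplest of the six bounds.

\begin{theorem}\label{thm:vc}
Minimum vertex cover has a linear-time $2$-approximation algorithm with Lipschitz constant $2$.
\end{theorem}

We compute residual weights $z$ as in the algorithm of Bar-Yehuda and Even~\cite{BE81}.
Start with $z=w$.
For each edge $e=uv$, in a fixed order, subtract $y_e:=\min\{z_u,z_v\}$ from both $z_u$ and $z_v$.
At the end, put $\beta_v=z_v/w_v$, with $\beta_v=0$ if $w_v=0$.
Draw independent uniform $\theta_v\in(0,1]$ and output $S=\{v:\theta_v>\beta_v\}$.

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
Every edge has an endpoint with $z_v=0$, so $S$ is a vertex cover.
If $S^*$ is an optimal cover, then
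\[
  \E[w(S)]=\sum_v(w_v-z_v)=2\sum_ey_e\le2\sum_{v\in S^*}\sum_{e\ni v}y_e\le2\,\OPT .
\]

Processing $uv$ replaces $(z_u,z_v)$ by the positive and negative parts $(\alpha_+,\alpha_-)$ of $\alpha=z_u-z_v$.
In two runs,
\[
  |\alpha_+-\alpha'_+|+|\alpha_--\alpha'_-|=|\alpha-\alpha'|\le|z_u-z'_u|+|z_v-z'_v|.
\]
Hence $\|z-z'\|_1\le\|w-w'\|_1$ at all times.
Now fix $v$ and assume by symmetry that $w_v\le w'_v$.
We have $w_v|\beta_v-\beta'_v|=|z_v-w_v\beta'_v|\le|z_v-z'_v|+(w'_v-w_v)\beta'_v$.
So the expected contribution of $v$ to $\dw$ is at most
\[
  w_v|\beta_v-\beta'_v|+(w'_v-w_v)(1-\beta'_v)\le|z_v-z'_v|+|w_v-w'_v|.
\]
Summing over $v$ gives $2\|w-w'\|_1$.
\end{proof}

\section{LP-based Algorithms for Set Cover}\label{sec:lp}

This section develops one algorithm that serves for both set cover and feedback vertex set.
For set cover it gives the following.

\begin{theorem}\label{thm:sc}
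Fix $a,c>0$ and $\epsilon\in(0,1]$.
For set cover with $n\ge2$ elements, $m$ sets, and maximum frequency $f\ge2$, there are polynomial-time algorithms with the following guarantees.
\begin{itemize}
\item[(i)] The output is a cover with probability at least $1-n^{-a}$, its expected weight is $O(\log n\cdot(\OPT+c))$, and the Lipschitz constant is $O(\sqrt{\min\{n,m\}\log f}\,\log n)$.
\item[(ii)] The output is always a cover, its expected weight is at most $(f+\epsilon)(\OPT+c)$, and the Lipschitz constant is $O(\epsilon^{-1}f^2\sqrt{\min\{n,m\}\log f})$.
\end{itemize}
\end{theorem}

\subsection{LP Relaxation}\label{sec:relax}

Let $\mathcal C$ be a family of nonempty subsets of $V$.
We seek a light \emph{hitting set}, that is, a subset of $V$ that meets every $C\in\mathcal C$.
Let $r\ge2$ be an upper bound on the size of each $C\in\mathcal C$, and let $k\ge1$ be an upper bound on the size of each inclusion-minimal hitting set.
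Call $y\in\R_{\ge0}^V$ a \emph{fractional cover} if $y(C)\ge1$ for all $C\in\mathcal C$, and define
\[
  P=\{x\in[0,1]^V: x\text{ is a fractional cover and }\|x\|_1\le k\},
  \qquad \OPTLP=\min_{x\in P}w^\top x .
\]
Then $\OPTLP\le\OPT$ and $|\OPTLP-\OPTLP'|\le\|w-w'\|_1$.
Algorithm~\ref{alg:cover} minimizes a convex function over $P$ and rounds the result.
If there are several minimizers, it may use any fixed one.

\begin{algorithm}[t]
\caption{\textsc{Cover}, with parameters $\epsilon\in(0,1]$ and $K>0$}\label{alg:cover}
$q\gets\epsilon/\lceil\log_2r\rceil$, \quad $p\gets1+q$, \quad $\lambda\gets\epsilon\,\OPTLP/k$\;
$x\gets$ a minimizer over $P$ of $F_w(x):=\frac1p\sum_vw_vx_v^p+\frac\lambda2\|x\|_2^2$\;
$y_v\gets(1+\epsilon)x_v^p$ for each $v\in V$\;
Draw independent uniform $\theta_v\in(0,1]$ for $v\in V$\;
\Return $S=\{v\in V:\theta_v\le Ky_v\}$\;
\end{algorithm}

\begin{lemma}\label{lem:frac}
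The vector $y$ is a fractional cover with $w^\top y\le(1+3\epsilon)\OPT$.
For any two weight vectors $w$ and $w'$,
\[
  \sum_v\uw_v|y_v-y'_v|\le L\|w-w'\|_1,\qquad\text{where }L:=8\epsilon^{-1}\sqrt{k\lceil\log_2r\rceil}.
\]
\end{lemma}

\begin{proof}
For $C\in\mathcal C$, Jensen's inequality gives $\sum_{v\in C}x_v^p\ge|C|^{-q}x(C)^p\ge r^{-q}$.
Since $r^q\le2^\epsilon\le1+\epsilon$, the vector $y$ is a fractional cover.
Let $x^*\in P$ attain $\OPTLP$.
Using $x^*\in[0,1]^V$ and $1<p\le2$, we get
\begin{equation}\label{eq:cost}
  \sum_vw_vx_v^p\le pF_w(x)\le pF_w(x^*)\le\OPTLP+\lambda k=(1+\epsilon)\OPTLP .
\end{equation}
Thus $w^\top y\le(1+\epsilon)^2\OPTLP\le(1+3\epsilon)\OPT$.

For stability, assume by symmetry that $\lambda\ge\lambda'$, and put
\[
  \delta=\|w-w'\|_1,\qquad t=\|x-x'\|_2,\qquad D=\sum_vw_v\bigl(x_v^q-(x'_v)^q\bigr)(x_v-x'_v).
\]
The $v$th coordinate of $\nabla F_w(z)$ is $w_vz_v^q+\lambda z_v$.
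Since $\lambda-\lambda'\le\delta/k$ and $x'\in P$,
\[
  \|\nabla F_{w'}(x')-\nabla F_w(x')\|_1\le\delta+(\lambda-\lambda')\|x'\|_1\le2\delta .
\]
The optimality of $x$ and $x'$ gives $\langle\nabla F_w(x),x-x'\rangle\le0\le\langle\nabla F_{w'}(x'),x-x'\rangle$.
Therefore
\[
  D+\lambda t^2=\langle\nabla F_w(x)-\nabla F_w(x'),x-x'\rangle
  \le\langle\nabla F_{w'}(x')-\nabla F_w(x'),x-x'\rangle\le2\delta t,
\]
and so
\begin{equation}\label{eq:D}
  \lambda D\le2\delta\lambda t-(\lambda t)^2\le\delta^2 .
\end{equation}

It remains to bound the weighted distance in terms of $D$.
For $a\ge b\ge0$, estimate $a^p-b^p=p\int_b^au^q\,du$ once with $u^q\le a^q$ and once with $u^q\le au^{q-1}$.
The product of the two estimates is
\[
  (a^p-b^p)^2\le\frac{p^2}{q}\,a^p\,(a^q-b^q)(a-b).
\]
Apply this to each pair $x_v,x'_v$ and use the Cauchy--Schwarz inequality:
\[
  \Bigl(\sum_v\uw_v\bigl|x_v^p-(x'_v)^p\bigr|\Bigr)^2
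  \le\frac4q\Bigl(\sum_v\uw_v\max\{x_v,x'_v\}^p\Bigr)D
  \le\frac4q\cdot\frac{4k\lambda}{\epsilon}\,D
  \le\frac{16k}{q\epsilon}\,\delta^2 .
\]
The second step holds because, by~\eqref{eq:cost}, the middle sum is at most $(1+\epsilon)(\OPTLP+\OPTLP')\le4\,\OPTLP$.
The last step is~\eqref{eq:D}.
Take square roots and multiply by $1+\epsilon\le2$.
\end{proof}

\subsection{Rounding}\label{sec:round}

The last two lines of the algorithm select each $v$ independently with probability $\min\{1,Ky_v\}$.

\begin{lemma}\label{lem:round}
\textsc{Cover} has expected weight at most $(1+3\epsilon)K\cdot\OPT$ and Lipschitz constant at most $1+KL$.
Its output contains every $v$ with $y_v\ge1/K$, and it misses any given $X\subseteq V$ with probability at most $e^{-Ky(X)}$.
\end{lemma}

\begin{proof}
We have $\E[w(S)]\le Kw^\top y$, and with shared thresholds $\Pr[v\in S\sd S']\le K|y_v-y'_v|$.
The first sentence now follows from Lemma~\ref{lem:frac} and~\eqref{eq:basic}.
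The second holds because $\Pr[v\notin S]=\max\{0,1-Ky_v\}\le e^{-Ky_v}$, independently for all $v$.
\end{proof}

\subsection{Putting Things Together}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
Let $V$ be the given family of sets.
For each element $e$, let $\mathcal C$ contain the family of sets that include $e$.
We may take $r=f$ and $k=\min\{n,m\}$, because each set in a minimal cover has an element that no other set in the cover contains.

For (i), run \textsc{Cover} with parameters $1$ and $K=(a+1)\ln n$.
Some element is left uncovered with probability at most $ne^{-K}=n^{-a}$.
For (ii), use parameters $\epsilon/(3f)$ and $K=f$.
Every $C\in\mathcal C$ has a member with $y_v\ge1/f$, so the output is always a cover.
In both cases, Lemma~\ref{lem:round} gives the stated weight and Lipschitz constant.
\end{proof}

\section{Feedback Vertex Set}\label{sec:fvs}

We now prove the main theorem.

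\begin{theorem}\label{thm:fvs}
Fix $a,c>0$.
There is a polynomial-time randomized algorithm that takes an $n$-vertex graph $G=(V,E)$ with weights $w\in\R_{\ge0}^V$ and returns a set $S\subseteq V$ such that
\begin{itemize}
\item $S$ meets every cycle with probability at least $1-n^{-a}$,
\item $\E[w(S)]=O(\log n\cdot(\OPT+c))$, and
\item the Lipschitz constant under shared randomness is $O(\sqrt n\log^{3/2}n)$.
\end{itemize}
\end{theorem}

\subsection{From Cycles to Paths}

For a path or cycle $Q$, let $y(Q)$ denote the sum of $y_v$ over its vertices.

\begin{lemma}\label{lem:paths}
Let $y\in\R_{\ge0}^V$ satisfy $y(C)\ge1$ for every cycle $C$, and let $\mathcal Q$ be the family of paths $Q$ with $1/4\le y(Q)<1/2$.
Then $|\mathcal Q|\le n^2$, and every cycle contains a vertex with $y_v\ge1/4$ or a path in $\mathcal Q$.
\end{lemma}

\begin{proof}
If two distinct paths in $\mathcal Q$ had the same endpoints, their union would contain a cycle of weight less than $1$.
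Hence $|\mathcal Q|\le n^2$.
If all vertices of a cycle have $y_v<1/4$, walk along it until the accumulated weight first reaches $1/4$.
The path traversed has weight less than $1/2$, so it belongs to $\mathcal Q$.
\end{proof}

\subsection{Algorithm and Proof of Theorem~\ref{thm:fvs}}

\begin{proof}[Proof of Theorem~\ref{thm:fvs}]
Assume $n\ge2$.
Let $\mathcal C$ consist of the vertex sets of the cycles of $G$, and let $r=k=n$.
Shortest-path computations find a cycle of minimum $x$-weight, so $P$ has a polynomial-time separation oracle.
Run \textsc{Cover} with $\epsilon=1$ and $K=4(a+2)\ln n\ge4$.

By Lemma~\ref{lem:round}, the expected weight is at most $4K\cdot\OPT$, and the Lipschitz constant is at most
\[
  1+8K\sqrt{n\lceil\log_2n\rceil}=O(\sqrt n\log^{3/2}n).
\]
The same lemma shows that $S$ contains every vertex with $y_v\ge1/4$ and misses each path in $\mathcal Q$ with probability at most $e^{-K/4}=n^{-a-2}$.
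By Lemma~\ref{lem:paths} and a union bound, $S$ meets every cycle with probability at least $1-n^{-a}$.
\end{proof}

\section{Naive and Greedy-based Algorithms for Set Cover}\label{sec:comb}

This section proves the two remaining rows of Table~\ref{tab:results}.
Let $\mathcal F$ be the given family of sets.

\begin{theorem}\label{thm:comb}
Let $\epsilon\in(0,1]$.
For set cover with maximum set size $s\ge2$ and maximum frequency $f$, there are polynomial-time algorithms with
\begin{itemize}
\item[(i)] ratio $s+\epsilon$ and Lipschitz constant $O(\epsilon^{-1}s^2)$, and
\item[(ii)] ratio $H_s+\epsilon$ and Lipschitz constant $\exp O(\epsilon^{-2}\log(sf)\,s^2\log^3s)$.
\end{itemize}
\end{theorem}

\subsection{Rounding the Weights}

Fix $\eta\in(0,1]$ and integers $1\le g\le N$, and put $\rho=1+\eta$.
Draw $\theta$ uniformly from $[0,N)$ and define the \emph{blocks}
\[
  B_i=\{\rho^{\theta+iN+j}:j=g,\dots,N\}\qquad(i\in\mathbb Z).
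\]
Let $\hat w_S$ be the least point of $\bigcup_iB_i$ that is at least $w_S$, with $\hat w_S=0$ if $w_S=0$.

\begin{lemma}\label{lem:grid}
Consider an algorithm that accesses $w$ only through $\hat w$.
Suppose that, for every fixed $\theta$ and every $w'=w+\delta\bm1_T$ with $T\in\mathcal F$ and $\delta>0$, its outputs satisfy $\E[w(\mathcal S\sd\mathcal S')]\le Mw'_T$.
Then its Lipschitz constant is at most $1+4M/\eta$.
\end{lemma}

\begin{proof}
By the triangle inequality, it suffices to consider such pairs $w,w'$.
The outputs coincide unless $[w_T,w'_T)$ contains a point $\rho^{\theta+j}$ with $j\in\mathbb Z$.
This event has probability at most $4\delta/(\eta w'_T)$.
Indeed, the bound is trivial if $\delta\ge w'_T/2$, and otherwise the probability is at most $\ln(w'_T/w_T)/\ln\rho\le(\delta/w_T)(2/\eta)$, where $w_T>w'_T/2$.
Now apply~\eqref{eq:basic}.
\end{proof}

\subsection{Naive Algorithm}

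\begin{proof}[Proof of Theorem~\ref{thm:comb}(i)]
Take $\eta=\epsilon/s$ and $g=N=1$, so that $w\le\hat w\le\rho w$.
Each element selects a set of least rounded weight among those containing it, with ties broken by a fixed order.
The total weight is at most $\rho\sum_e\min_{S\ni e}w_S\le\rho s\,\OPT=(s+\epsilon)\OPT$.
When $w_T$ increases, only the elements of $T$ can change their choices.
In both runs they choose sets of weight at most $\hat w'_T\le2w'_T$.
So Lemma~\ref{lem:grid} applies with $M=4s$.
\end{proof}

\subsection{Greedy-based Algorithm}

Let $R$ denote the current set of uncovered elements, and call $\hat w_S/|S\cap R|$ the \emph{ratio} of a set $S$ that meets $R$.
We use two published results, both of which are also used in~\cite{KY25}.
First, repeatedly selecting a set of least ratio, with ties broken arbitrarily, is an $H_s$-approximation for the weights $\hat w$~\cite{Chv79}.
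The second is a consequence of~\cite[Theorem~1]{CHK16}.

\begin{lemma}[\cite{CHK16}]\label{lem:chk}
For a graph $\Gamma$, let $I_\pi(\Gamma)$ be the maximal independent set built greedily in the vertex order $\pi$.
If $\pi$ is uniformly random, then $\E|I_\pi(\Gamma)\sd I_\pi(\Gamma-u)|\le2$ for every vertex $u$.
\end{lemma}

Take $\eta=\epsilon/(2H_s)$, let $g$ be the least integer with $\rho^g>s$, and let $N=\lceil2sg/\eta\rceil$.
Then $\rho^g\le2s$ and $N=O(\epsilon^{-2}s\log^3s)$.
If $\hat w_S\in B_i$, the ratio of $S$ lies in $\Lambda_i=\{\gamma/\ell:\gamma\in B_i,\ \ell\in\{1,\dots,s\}\}$, which has at most $Ns$ members.
Since $\min B_{i+1}>s\max B_i$, all of $\Lambda_i$ lies below $\Lambda_{i+1}$.

The algorithm draws independent uniformly random orders $\pi_1,\dots,\pi_{Ns}$ of $\mathcal F$ and selects all sets of weight zero.
It then processes the blocks in increasing order, where blocks that contain no rounded weight have no effect and can be skipped.
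Block $i$ has one \emph{phase} for each $t\in\Lambda_i$, again in increasing order.
The $j$th phase of a block scans $\mathcal F$ in the order $\pi_j$ and selects every set whose ratio is $t$ when it is scanned.

\begin{proof}[Proof of Theorem~\ref{thm:comb}(ii)]
Ratios never decrease, so every set selected in a phase has least ratio at that moment.
A positive weight falls between two blocks with probability $g/N$.
Rounding multiplies it by at most $2s$ in that case and by at most $\rho$ otherwise.
Hence $\E[\hat w_S]\le(1+2\eta)w_S$, and the approximation ratio is at most $(1+2\eta)H_s=H_s+\epsilon$.

Now fix $\theta$ and $w'=w+\delta\bm1_T$.
When block $i$ begins, $R$ consists exactly of the elements that lie in no set of rounded weight below $\min B_i$.
At that time, therefore, $R$ and $R'$ do not depend on the random orders, and $R\sd R'\subseteq T$.
In blocks after the one containing $\hat w'_T$, the two runs are identical.

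Consider any block, and let $d_j=|R\sd R'|$ at the start of its $j$th phase, so that $d_1\le s$.
Let $\Gamma$ be the graph on the sets that have ratio $t$ at that time, where two sets are adjacent if they share an uncovered element.
The phase selects exactly $I_j=I_{\pi_j}(\Gamma)$.
The graphs $\Gamma$ and $\Gamma'$ depend only on $\pi_1,\dots,\pi_{j-1}$.
They become equal once we delete $T$ and the at most $fd_j$ sets that meet $R\sd R'$.
Lemma~\ref{lem:chk} thus gives
\[
  \E|I_j\sd I'_j|\le4\E[fd_j+1],\qquad\text{while}\qquad d_{j+1}\le d_j+s|I_j\sd I'_j|.
\]
By induction, $\E[d_j+1]\le(5sf)^j$.
Summing over the phases of the block yields $\sum_j\E|I_j\sd I'_j|\le(5sf)^{Ns+2}$.

A set selected in block $i$ has weight at most $\max B_i$.
These maxima form a geometric sequence with ratio $\rho^N\ge2$, and the one for the block containing $\hat w'_T$ is at most $\rho^Nw'_T$.
So Lemma~\ref{lem:grid} applies with $M=2\rho^N(5sf)^{Ns+2}$, and the Lipschitz constant is $\exp O(Ns\log(sf))$, as claimed.
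\end{proof}

\appendix

\section{Finite Precision}\label{app:precision}

The minimizer of $F_w$ may be irrational, and a fixed numerical error is not negligible when $\|w-w'\|_1$ is arbitrarily small.
We deal with this by first moving the weights to a grid.
Let $w$, $\epsilon$, and $c$ be rational, and assume $\mathcal C\ne\emptyset$, since otherwise we output the empty set.

We use the standard guarantee of the ellipsoid method~\cite[Chapters 4 and 6]{GLS88}.
Over a rational polytope with constraints of polynomial size and a polynomial-time separation oracle, a linear function can be minimized exactly in polynomial time.
An efficiently computable convex Lipschitz function can be minimized to accuracy $\zeta$ in time polynomial in the input size and $\log(1/\zeta)$.

Put $h=c/(3|V|)$, draw independent uniform $\xi_v\in(0,1]$, and set $\tilde w_v=h\lceil w_v/h+\xi_v\rceil$.
Then
\[
  \max\{w_v,h\}\le\tilde w_v\le w_v+2h
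  \qquad\text{and}\qquad
  \E\|\tilde w-\tilde w'\|_1=\|w-w'\|_1 .
\]
The identity holds because $\tilde w_v$ is monotone in $w_v$ and has mean $w_v+h$.

Let $y$ be the exact vector of Lemma~\ref{lem:frac} for the weights $\tilde w$.
The LP optimum for $\tilde w$ is at least $h$, so $F_{\tilde w}$ is $(\epsilon h/k)$-strongly convex.
Approximating its minimum therefore approximates its minimizer, and hence $y$, to any desired accuracy.
In polynomial time we can thus compute, deterministically from $\tilde w$, a rational vector $\tilde y\ge y$ with $\tilde w^\top(\tilde y-y)\le h$.
We round $\tilde y$ in place of $y$.

The vector $\tilde y$ is a fractional cover, and
\[
  w^\top\tilde y\le(1+3\epsilon)(\OPT+2h|V|)+h\le(1+3\epsilon)(\OPT+c).
\]
If $\tilde w=\tilde w'$, then $\tilde y=\tilde y'$.
Otherwise $\|\tilde w-\tilde w'\|_1\ge h$, and since $\uw_v\le\min\{\tilde w_v,\tilde w'_v\}$, Lemma~\ref{lem:frac} gives
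\[
  \sum_v\uw_v|\tilde y_v-\tilde y'_v|\le L\|\tilde w-\tilde w'\|_1+2h\le(L+2)\|\tilde w-\tilde w'\|_1 .
\]
Taking the expectation over $\xi$, we see that Lemma~\ref{lem:round} holds with $\OPT+c$ in place of $\OPT$ and $L+2$ in place of $L$.
The feasibility arguments use only that the rounded vector is a fractional cover, so Theorems~\ref{thm:sc} and~\ref{thm:fvs} follow as stated.

\end{document}
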